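\documentclass[reqno,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\G}{\mathscr G}
\newcommand{\Hh}{\mathscr H}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dom}{\boldsymbol d}
\newcommand{\ran}{\boldsymbol r}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\End}{End}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Example}[Thm]{Example}
\numberwithin{equation}{section}

\title[Reconstruction of \'etale groupoids from their convolution rings]{Reconstruction of \'etale groupoids from their convolution rings with applications to topological dynamics}
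\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that two $\sigma$-compact, effective, Hausdorff \'etale groupoids are equivalent if and only if their convolution algebras of compactly supported continuous functions are Morita equivalent as abstract rings, provided that, in one of the groupoids, no isotropy group has a non-trivial finite normal subgroup. No diagonal subalgebra, involution, norm or linear structure is assumed to be preserved, and the hypothesis on the isotropy cannot be omitted. We also describe all equivalence bimodules. As applications, the skew group ring $C_c(X)\rtimes\Gamma$ is a complete invariant of the equivalence class of the transformation groupoid for topologically free actions of countable torsion-free groups, and the convolution ring of an irreducible shift of finite type determines its groupoid up to isomorphism. In particular, this ring detects the Cuntz splice, which its C*-completion does not.
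\end{abstract}

\maketitle

\section{Introduction}

The convolution algebra $C_c(\G)$ of an \'etale groupoid is the ring whose completions are the C*-algebras of $\G$. For ample $\G$, de Castro, Gon\c{c}alves and Steinberg~\cite{dCGS} realized it as a groupoid algebra with coefficients in a sheaf. They developed induction of modules for such algebras and translated dynamical properties into ring theory. For instance, they showed that if $\G$ is ample and Hausdorff, then $C_c(\G)$ is simple exactly when $\G$ is minimal and effective. This raises the question of how much of the dynamics is visible in the ring. The purpose of this paper is to show that, under a mild condition on the isotropy, all of it is.

The commutative case goes back to Gelfand and Kolmogorov~\cite{GK}, who recovered a compact space from its ring of continuous functions. Reconstruction theorems for groupoids have generally needed more than the ring. One may prescribe the diagonal subalgebra, as in Renault's theorem~\cite{Renault} and its analytic and algebraic successors~\cite{ABHS,CRST,SteDiag}. One may instead prescribe an $L^p$-operator norm with $p\neq2$~\cite{CGT,GPT}, a comultiplication~\cite{Mrcun}, or the involution of a Steinberg algebra over $\Z$~\cite{SteProj}. In the other direction, equivalent groupoids are known to have Morita equivalent algebras in many settings~\cite{AB,CS,MRW,SW}. The converse is false for C*-algebras, already for Cuntz-Krieger algebras~\cite{Rordam}.

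The closest precedent for our work is in coarse geometry. \v{S}pakula and Willett~\cite{SpW} and Braga and Farah~\cite{BF} proved rigidity theorems for the uncompleted uniform Roe $*$-algebra, which is the convolution algebra of a particular principal groupoid. Their arguments start from the rank one operators provided by a dense set of isolated units. A general groupoid has no such operators, and it has isotropy.

Our main result, Theorem~\ref{t:main}, is the following. \emph{Let $\G$ and $\Hh$ be $\sigma$-compact, effective, Hausdorff \'etale groupoids, and suppose that no isotropy group of $\Hh$ has a non-trivial finite normal subgroup. Then the rings $C_c(\G)$ and $C_c(\Hh)$ are Morita equivalent if and only if $\G$ and $\Hh$ are equivalent.} The groupoids need not be ample, minimal, amenable or second countable. The condition on $\Hh$ holds whenever the isotropy is torsion-free, and nothing is assumed about units or zero divisors in the isotropy group algebras. Without the condition the statement fails, even for actions of $\Z/2$.

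The paper is organized as follows. After fixing notation in Section~\ref{s:background}, we study in Section~\ref{s:induced} the modules induced from points in the linking ring of a Morita context. These have countable dimension, which forces continuous functions to act diagonally on them. We deduce that the context can be made linear, Proposition~\ref{p:linear}, and that its matrix coefficients satisfy uniform bounds, Proposition~\ref{p:uniform}.

Section~\ref{s:units} is purely algebraic. In Theorem~\ref{t:units} we show that certain families of units of a group algebra with uniformly bounded supports consist of trivial units. This takes the place of the hypothesis of trivial units that is customary in algebraic reconstruction theorems, as in~\cite{SteDiag}.

In Section~\ref{s:main} we find the groupoid equivalence inside the projective space of the dual of the equivalence bimodule. We prove the main theorem, and we show in Theorem~\ref{t:bimodule} that the bimodule consists of the sections of a line bundle over the equivalence.

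Section~\ref{s:dynamics} contains applications to group actions, Corollary~\ref{c:actions}, to isomorphisms, Proposition~\ref{p:iso}, and to graph algebras, Theorem~\ref{t:graphs}.

\section{Background}\label{s:background}

\subsection{Groupoids}

All groupoids in this paper are \'etale, locally compact, Hausdorff and $\sigma$-compact. We write $\dom$ and $\ran$ for the source and range maps, and put $\G_x=\dom\inv(x)$, $\G^x=\ran\inv(x)$, $\G^{x'}_x=\G_x\cap\G^{x'}$ and $\Orb(x)=\ran(\G_x)$. These sets are countable. A compact subset of $\G$ is covered by finitely many open bisections, so it meets the sets $\G_x$ and $\G^x$ in a uniformly bounded number of points.

A unit $x$ is \emph{free} if the isotropy group $\G^x_x$ is trivial. The groupoid is \emph{effective} if the interior of $\bigcup_x\G_x^x$ is $\G^{(0)}$. In that case the non-trivial isotropy arrows form a closed set with empty interior, so the units that are not free form a countable union of compact nowhere dense sets.

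We shall use the following fact twice. If $D$ is an infinite, relatively compact subset of a locally compact Hausdorff space $W$, then there are distinct $w_1,w_2,\ldots\in D$ such that
\begin{equation}\label{eq:interpolate}
\text{every sequence tending to $0$ is of the form $(f(w_n))_n$ with $f\in C_c(W)$.}
\end{equation}
Indeed, it suffices to choose the $w_n$ with pairwise disjoint neighborhoods.

\subsection{Convolution algebras}

The space $A=C_c(\G)$ of complex valued continuous functions with compact support is an algebra under the product
\[(ab)(g)=\sum_{g_1g_2=g}a(g_1)b(g_2).\]
It contains $C_c(\G^{(0)})$, and each finite subset of $A$ has a two-sided unit in $C_c(\G^{(0)})$. A \emph{bump at $g\in\G$} is an element of $A$ that is supported in an open bisection and equals $1$ near $g$.

Let $I_x$ be the ideal of functions in $C_c(\G^{(0)})$ vanishing at $x$. A partition of unity shows that $AI_x$ consists of the functions vanishing on $\G_x$. Thus restriction gives
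\[A/AI_x=\C\G_x\qquad\text{and, similarly,}\qquad A/I_xA=\C\G^x.\]
These are the left and right modules induced from the regular representation of $\G^x_x$.

\subsection{Equivalences}

Let $\G$ and $\Hh$ have unit spaces $X$ and $Y$. An \emph{equivalence}~\cite{MRW} between them is a locally compact Hausdorff space $Z$ with commuting free and proper actions, of $\G$ on the left and of $\Hh$ on the right, such that the anchor maps $\rho\colon Z\to X$ and $\sigma\colon Z\to Y$ are open surjections whose fibers are the $\Hh$-orbits and the $\G$-orbits, respectively. The anchor maps are then local homeomorphisms, and the isotropy groups at $\rho(z)$ and $\sigma(z)$ are isomorphic.

The rings $A=C_c(\G)$ and $B=C_c(\Hh)$ are \emph{Morita equivalent} if there is a \emph{Morita context}, by which we mean a ring
\begin{equation}\label{eq:context}
R=\begin{pmatrix}A&P\\Q&B\end{pmatrix}\quad\text{with}\quad AP=P=PB,\quad BQ=Q=QA,\quad PQ=A,\quad QP=B.
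\end{equation}
This is the same as asking that the categories of unitary modules be equivalent~\cite{GS}. A ring isomorphism $A\cong B$ gives a context with $P=Q=B$.

We put $W=X\sqcup Y$, so that $C_c(W)\subseteq R$, and we also write $I_w$ for the ideal of functions in $C_c(W)$ vanishing at $w$. Each finite subset of $R$ has a two-sided unit in $C_c(W)$. Hence all continuous functions on $W$, and in particular the scalars, act on $R$ from both sides. We call the context \emph{linear} if the two actions of $\C$ coincide.

\section{Induced modules and Morita contexts}\label{s:induced}

In this section $\G$ and $\Hh$ are effective, and a Morita context \eqref{eq:context} is fixed. Each statement has counterparts obtained by exchanging $\G$ with $\Hh$, or left with right, and we use these freely.

\subsection{Modules of countable dimension}

The first step of the next proof is Amitsur's argument~\cite{Amitsur}.

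\begin{Lemma}\label{l:weights}
Let $W$ be a locally compact Hausdorff space and let $M$ be a unitary $C_c(W)$-module of countable dimension. Then $M=\bigoplus_{w\in W}M_w$, where $M_w=\{m\in M\mid I_wm=0\}$. In particular, $M_w\to M/I_wM$ is an isomorphism.
\end{Lemma}

\begin{proof}
Let $m\in M$, choose $e\in C_c(W)$ with $em=m$, and put $K=\supp e$. Then $m$ lies in the submodule $C_c(W)m\cong C(K)/I$, where $I$ is an ideal of countable codimension. Let $S\subseteq K$ be the common zero set of $I$. It suffices to show that $S$ is finite and that $I$ contains every function vanishing on $S$.

For $f\in C(K)$, the uncountably many elements $(f-c)\inv$ with $|c|>\|f\|$ are linearly dependent modulo $I$. So $f$ is algebraic modulo $I$ and takes finitely many values on $S$. By \eqref{eq:interpolate}, $S$ is finite.

Suppose that $f$ vanishes on $S$ and $\|f\|<1$. Let $k=-1/\log|f|$, with the value $0$ where $f=0$. This function is continuous, so $k^N\pi(k)\in I$ for some $N\geq 0$ and some polynomial $\pi$ with $\pi(0)\neq0$. Since $\pi(k)$ has no zero on $S$, it is invertible modulo $I$. Thus $k^N\in I$. As $f/k^N$ extends continuously by zero, $f\in I$.
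\end{proof}

We call $M_w$ the \emph{weight space} of weight $w$. Choose a sequence in $C_c(Y)$ such that each compact set has a term equal to $1$ on it, and write each term as a finite sum $\sum_jq_jp_j$. The countably many elements $p_j$ that occur generate $P$ as a left $A$-module. Since $A/I_xA=\C\G^x$, we conclude that
\begin{equation}\label{eq:countable}
\text{$P/I_xP$ has countable dimension for the left action of $\C$.}
\end{equation}
Also $P\neq I_xP$, because $PQ=A\neq I_xA$.

\subsection{Linearity}

\begin{Prop}\label{p:linear}
After composing the inclusion of $A$ in $R$ with a ring automorphism of $A$, the context is linear.
\end{Prop}

\begin{proof}
Let $D_A$ and $D_B$ be the rings of continuous functions on $X$ and on $Y$ that are constant on orbits.

We first claim that every $A$-bimodule endomorphism $T$ of $A$ is multiplication by an element of $D_A$. For $f,f'\in C_c(X)$ we have $f'T(f)=T(ff')=T(f)f'$. So the open set where $T(f)\neq0$ consists of isotropy arrows, and $T(f)\in C_c(X)$ by effectiveness. As $f'T(f)=fT(f')$, there is a continuous function $z$ on $X$ with $T(f)=zf$ for all $f$. Then $za=T(a)=az$ for all $a\in A$, whence $z\in D_A$.

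Let $z\in D_B$. The rule $\sum p_iq_i\mapsto\sum(p_iz)q_i$ is well defined on $A$, because $\sum(p_iz)q_ip=(\sum p_iq_ip)z$ for all $p\in P$ and $A$ acts faithfully on $P$. It is a bimodule endomorphism, so there is a unique $\kappa(z)\in D_A$ with
\[\kappa(z)p=pz\quad\text{and}\quad q\kappa(z)=zq\qquad(p\in P,\ q\in Q).\]
By symmetry $\kappa\colon D_B\to D_A$ is a ring isomorphism. For $x\in X$ define a field homomorphism $\omega_x\colon\C\to\C$ by $\omega_x(c)=\kappa(c)(x)$. It depends only on the orbit of $x$, and $\omega_x(c)$ is continuous in $x$.

We show that $\omega_x$ is surjective. Let $\mathfrak n$ be the kernel of the surjection $D_B\to\C$ given by $z\mapsto\kappa(z)(x)$. Choose $p\notin I_xP$ and $e\in C_c(Y)$ with $pe=p$. If $z\in D_B$ has no zero on $\supp e$, then $zz'=1$ on $\supp e$ for $z'=\bar z/\max(|z|^2,\varepsilon)\in D_B$ with $\varepsilon>0$ small. Then $p=\kappa(z)\kappa(z')p$, so $z\notin\mathfrak n$. Applying this to sums $\sum\bar z_iz_i$ with $z_i\in\mathfrak n$, and using compactness, we find a common zero $y$ of $\mathfrak n$. Since $\mathfrak n$ is maximal, it is the kernel of evaluation at $y$. Thus $\kappa(z)(x)=\omega_x(z(y))$ for all $z$, and $\omega_x$ is surjective.

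It follows from \eqref{eq:countable} that $P/I_xP$ has countable dimension for the right action of $\C$ as well. By Lemma~\ref{l:weights} there is $y\in Y$ with $P\neq I_xP+PI_y$. By symmetry the lemma applies to the left module $P/PI_y$, which therefore contains a vector $\xi\neq0$ of weight $x$.

Let $f\in C_c(X)$, and choose $\sum_{i=1}^np_iq_i\in C_c(X)$ equal to $1$ on $\supp f$. If $x\in\supp f$ and $\xi$ is as above, then $(q_i\xi)_i$ is a non-zero vector of $(\C\Hh_y)^n$. It is an eigenvector of the matrix $(q_ifp_j)\in M_n(B)$ with eigenvalue $\omega_x\inv(f(x))$. The norm of this matrix on $\ell^1(\Hh_y)^n$ is bounded independently of $y$. Hence $x\mapsto\omega_x\inv(f(x))$ is bounded for every $f\in C_c(X)$.

A discontinuous automorphism of $\C$ is unbounded on every neighborhood of $0$. So, by \eqref{eq:interpolate}, the set $X'$ where $\omega_x$ is discontinuous meets each compact set in a finite set, and it is closed and discrete. The sets where $\omega_x$ is the identity and where it is complex conjugation are closed too. These three invariant sets partition $X$, so they are open. Therefore $\alpha(a)(g)=\omega_{\ran(g)}(a(g))$ defines a ring automorphism of $A$. It satisfies $\alpha(ca)=\kappa(c)\alpha(a)$ for $c\in\C$, as required.
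\end{proof}

For the rest of the section the context is linear.

\subsection{Matrix coefficients}

For $v,w\in W$ put
\[R_{v,w}=R/(I_vR+RI_w),\]
and let $t(v,w)$ be the image of $t\in R$. By \eqref{eq:countable} and Lemma~\ref{l:weights}, we have weight decompositions
\[R/RI_w=\bigoplus_vR_{v,w}\qquad\text{and}\qquad R/I_vR=\bigoplus_wR_{v,w}.\]
We call the elements of these modules \emph{columns} and \emph{rows}, and write $t(\cdot,w)$ and $t(v,\cdot)$ for the images of $t$. Each has finitely many non-zero entries.

An element $\xi\in R_{v,w}$, viewed as a column, is annihilated by $I_v$. So $t\mapsto t\xi$ induces a module homomorphism $R/RI_v\to R/RI_w$, and every such homomorphism arises from a unique $\xi$. Composition of homomorphisms gives associative bilinear products $R_{u,v}\times R_{v,w}\to R_{u,w}$, and
\begin{equation}\label{eq:product}
(st)(u,w)=\sum_vs(u,v)\,t(v,w)\qquad(s,t\in R).
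\end{equation}
We obtain a linear category with object set $W$. For $x,x'\in X$ we have $R_{x',x}=\C\G_x^{x'}$, with the product of $\G$, and similarly over $Y$. We write $1_w$ for the identity at $w$. Categories of this kind were introduced by Drozd, Futorny and Ovsienko~\cite{DFO}; compare also the isotropy algebras of~\cite{DEP}.

The next result plays the role of the uniform propagation estimates in~\cite{BF,SpW}.

\begin{Prop}\label{p:uniform}
Let $p\in P$ and $q\in Q$. There are a compact set $L\subseteq\Hh$ and a constant $C$ such that, for all $x\in X$ and $y,y'\in Y$, the element $q(y',x)p(x,y)$ of $\C\Hh_y^{y'}$ is supported in $L$ and has coefficients of modulus at most $C$. The same holds, in $\G$, for the elements $p(x',y)q(y,x)$.
\end{Prop}

\begin{proof}
Choose a relatively compact open set $U\subseteq X$ outside which the rows of $p$ vanish. The Banach space $C_0(U)$ is contained in $C_c(X)$. For $h\in\Hh_y^{y'}$, let $c_h(x)$ be the coefficient of $h$ in $q(y',x)p(x,y)$. It is non-zero for only finitely many $x$, all in $U$. By \eqref{eq:product},
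\[\ell_h(f):=(qfp)(h)=\sum_xc_h(x)f(x).\]
So $\ell_h$ is a continuous functional on $C_0(U)$, of norm $\sum_x|c_h(x)|$.

For each $f$, the function $h\mapsto\ell_h(f)$ is bounded and has compact support. The uniform boundedness principle gives $C$. Let $(L_n)$ be an increasing sequence of compact sets whose interiors cover $\Hh$. The closed subspaces $\bigcap_{h\notin L_n}\ker\ell_h$ cover $C_0(U)$. By Baire's theorem one of them is all of $C_0(U)$, and we take $L$ to be the corresponding $L_n$.
\end{proof}

\subsection{Limits of rows}

\begin{Def}
Let $w_\nu\to w$ be a net in $W$. Rows $\xi_\nu\in R/I_{w_\nu}R$ \emph{converge} to $\xi\in R/I_wR$ if there are $t_1,\ldots,t_m\in R$ and scalars $c_{\nu k}\to c_k$ such that $\xi=\sum_kc_kt_k(w,\cdot)$ and, eventually, $\xi_\nu=\sum_kc_{\nu k}t_k(w_\nu,\cdot)$.
\end{Def}

Convergence is preserved by linear combinations with convergent coefficients, and by right multiplication by a fixed element of $R$.

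\begin{Lemma}\label{l:limits}
\begin{enumerate}
\item Limits of rows are unique. In particular, for $p\in P$ the set $\{x\mid p(x,\cdot)\neq0\}$ is open. It is empty only if $p=0$.
\item Let $x_\nu\to x$, and let $\xi_\nu\in\C\G^{x_\nu}$ be supported in a fixed compact set $L$. If $\xi\in\C\G^x$, then $\xi_\nu\to\xi$ if and only if $\xi_\nu(g_\nu)\to\xi(g)$ whenever $g_\nu\in\G^{x_\nu}$ and $g_\nu\to g$. If the coefficients of the $\xi_\nu$ are bounded, then a subnet converges.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose that rows $\xi_\nu\in\C\G^{x_\nu}$ converge to $\xi$. Since the elements of $A$ are continuous, $\xi_\nu(g_\nu)\to\xi(g)$ whenever $g_\nu\to g$. Every $g\in\G^x$ is such a limit, so $\xi$ is unique. A row $\xi$ of $P$ lies in $\xi QP$, so it is determined by the rows $\xi q$ of $A$, with $q\in Q$. This proves (1), the rows over $Y$ being symmetric.

For (2), write $L\cap\G^x=\{g_1,\ldots,g_m\}$ and choose bumps $a_k$ at $g_k$ with disjoint supports. By compactness of $L$, eventually each $a_k(x_\nu,\cdot)$ is a single arrow $g_{\nu k}$, and these arrows include all of $L\cap\G^{x_\nu}$. So $\xi_\nu=\sum_k\xi_\nu(g_{\nu k})\,a_k(x_\nu,\cdot)$, and the remaining assertions follow.
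\end{proof}

\subsection{Generic pairs}

A pair $(x,y)\in X\times Y$ is \emph{generic} if $x$ and $y$ are free and $R_{x,y}\neq0$. Let $X_0$ be the set of points of $X$ that belong to a generic pair.

\begin{Lemma}\label{l:generic}
If $(x,y)$ is generic, then $x$ and $y$ are isomorphic objects. Consequently, $R_{x,y'}$ and $R_{y',x}$ vanish for $y'\in Y\setminus\Orb(y)$. For $y'\in\Orb(y)$ they are one-dimensional, and their non-zero elements are invertible.
\end{Lemma}

\begin{proof}
Since $PQ=A$ and $R_{x,x}=\C$, formula \eqref{eq:product} provides $y'\in Y$, $\xi\in R_{x,y'}$ and $\eta\in R_{y',x}$ with $\xi\eta=1_x$. Then $0\neq\eta R_{x,y}\subseteq R_{y',y}$. So $y'$ lies in $\Orb(y)$ and is free. The non-zero idempotent $\eta\xi\in R_{y',y'}=\C$ equals $1_{y'}$. Hence $x\cong y'\cong y$.
\end{proof}

\begin{Lemma}\label{l:dense}
The set $X_0$ is dense in $X$.
\end{Lemma}

\begin{proof}
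Let $O\subseteq X$ be open and non-empty, and choose $p\in P$ with a non-zero row in $O$. Put $T(x)=\{y\mid p(x,y)\neq0\}$, a finite set. If $V\subseteq Y$ is open, then $T(x)$ meets $V$ exactly when $(pf)(x,\cdot)\neq0$ for some $f\in C_c(V)$. By Lemma~\ref{l:limits} this is an open condition on $x$. Thus $|T(x)|$ is lower semicontinuous.

By Baire's theorem we may shrink $O$ so that $|T(x)|$ is positive and bounded on it. Passing to the set where the maximum is attained, we may assume that it is constant. Fix $x_0\in O$ and disjoint neighborhoods of the points of $T(x_0)$. For $x$ near $x_0$, each of them contains exactly one point of $T(x)$. So, after multiplying $p$ on the right by a suitable function and shrinking $O$ again, we have $T(x)=\{\theta(x)\}$ on $O$, with $\theta\colon O\to Y$ continuous.

Let $S\subseteq Y$ be closed and nowhere dense. Suppose that $\theta\inv(S)$ contains the support of some non-zero $f\in C_c(O)$. Then $fp\neq0$, while its columns vanish on the dense set $Y\setminus S$. This contradicts Lemma~\ref{l:limits}(1) for columns. So $\theta\inv(S)$ is nowhere dense. By effectiveness and Baire's theorem, there is $x\in O$ such that both $x$ and $\theta(x)$ are free.
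\end{proof}

\section{Units of group algebras}\label{s:units}

Let $\Lambda$ be a group with no non-trivial finite normal subgroup. The subgroup $\Delta$ of elements with finitely many conjugates is then torsion-free abelian~\cite[Theorem~4.2.10]{Passman}. So every unit of $\C\Delta$ is \emph{trivial}, that is, a scalar multiple of a group element. An element of $\C\Delta$ that is invertible in $\C\Lambda$ is invertible in $\C\Delta$. Hence a unit of $\C\Lambda$ supported in a single coset of $\Delta$ is trivial.

The following theorem is an algebraic relative of a result of Ioana, Popa and Vaes on groups of unitaries of positive height in a group factor~\cite[Theorem~3.1]{IPV}. Here the units need not be unitary, and $\Delta$ need not be trivial.

\begin{Thm}\label{t:units}
Let $\Lambda$ be a group with no non-trivial finite normal subgroup, and let $\Gamma$ be a group of units that spans $\C\Lambda$. Let $\mathcal U$ be a set of units with $1\in\mathcal U$ and $\Lambda\,\mathcal U\,\Gamma=\mathcal U$. Suppose that there is a finite set $S\subseteq\Lambda$ such that every element of $\mathcal U$ is supported in a left translate of $S$. Then every element of $\mathcal U$ is a trivial unit.
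\end{Thm}

\begin{proof}
Call a non-zero finite-dimensional subspace $V\subseteq\C\Lambda$ \emph{thick} if $\mathcal U\cap V$ is not contained in a finite union of proper subspaces of $V$. Write $\supp V$ for the union of the supports of its elements. If $V$ is thick and $\mathcal U\cap V$ is covered by finitely many subspaces of $\C\Lambda$, then one of them contains $V$.

Only finitely many translates $\lambda S$ meet $\supp V$. So a thick subspace lies in the span of some $\lambda S$, and has dimension at most $|S|$. As $\C u$ is thick for $u\in\mathcal U$, the set $\mathcal V$ of maximal thick subspaces covers $\mathcal U$.

By induction on dimension, the intersection of $\mathcal U$ with any finite-dimensional subspace is covered by finitely many thick subspaces. Applying this to the span of $S$, we see that this span contains only finitely many members of $\mathcal V$. Hence $\mathcal V$ has finitely many orbits under left multiplication by $\Lambda$. These orbits are permuted by right multiplication by $\Gamma$. So there is a subgroup $\Gamma_0$ of finite index in $\Gamma$ such that
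\begin{equation}\label{eq:shift}
\text{for all $V\in\mathcal V$ and $\gamma\in\Gamma_0$ there is $\lambda\in\Lambda$ with $V\gamma=\lambda V$.}
\end{equation}

We first prove that $\Gamma_0$ consists of trivial units. Choose $V\in\mathcal V$ containing $1$, and put $T=\supp V$. Let $\Lambda_0$ be the subgroup of all $\lambda\in\Lambda$ such that $\lambda V=V\gamma$ for some $\gamma\in\Gamma_0$. Then $\Gamma_0\subseteq\Lambda_0V$. As $\Gamma_0$ has finite index, the elements of $\Gamma$ are all supported in a fixed finite union of right cosets of $\Lambda_0$. Since $\Gamma$ spans $\C\Lambda$, the subgroup $\Lambda_0$ has finite index.

Let $\lambda\in\Lambda_0$, say $\lambda V=V\gamma$. Then $\gamma=\lambda v$ for a unit $v\in V$. For $w\in V$, the element $a=\lambda\inv w\lambda$ satisfies $av=\lambda\inv w\gamma\in V$. Join $s,s'\in\supp a$ by an edge if $sT\cap s'T\neq\emptyset$, and write $a=\sum a_j$ according to the connected components of this graph. The elements $a_jv$ have disjoint supports, and they are non-zero because $v$ is a unit. So each of them is supported in $T$, and each component meets $TT\inv$. Since $|\supp a|\leq|T|$, we get
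\[\lambda\inv(\supp w)\lambda=\supp a\subseteq(TT\inv)^{|T|}.\]
Thus each element of $T$ has finitely many conjugates under $\Lambda_0$, and $T\subseteq\Delta$. Every $\gamma\in\Gamma_0$ is therefore supported in a coset of $\Delta$, and is a scalar multiple of an element $\bar\gamma\in\Lambda$. The elements $\bar\gamma$ form a subgroup, which has finite index in $\Lambda$ because $\Gamma$ spans $\C\Lambda$.

Now let $V'\in\mathcal V$ be arbitrary and put $T'=\supp V'$. By \eqref{eq:shift}, $T'\bar\gamma$ is a left translate of $T'$ for each $\gamma\in\Gamma_0$. So the finite set $T'^{-1}T'$ is normalized by a subgroup of finite index, and lies in $\Delta$. Hence $T'$ lies in one coset of $\Delta$, and all units in $V'$ are trivial.
\end{proof}

\section{Reconstruction of the groupoid}\label{s:main}

We return to a linear Morita context between the algebras of effective groupoids $\G$ and $\Hh$. No hypothesis on the isotropy is needed until Subsection~\ref{ss:main}.

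\subsection{A space of functionals}

Give the algebraic dual $P^*$ the topology of pointwise convergence.

\begin{Def}
Let $\Sigma_0$ be the set of non-zero functionals on $P$ that factor through $p\mapsto p(x,y)$ for some generic pair $(x,y)$. Let $\Sigma$ be the closure of $\Sigma_0$ in $P^*\setminus\{0\}$.
\end{Def}

Passing to the opposite ring exchanges the roles of $\G$ and $\Hh$ and leaves $P$ and $\Sigma$ unchanged. So what we prove about $\Sigma$ and $\Hh$ in this subsection holds for $\G$ as well.

Let $\varphi\in\Sigma$ be the limit of functionals $\varphi_\nu\in\Sigma_0$ attached to pairs $(x_\nu,y_\nu)$. If $\varphi(p_0)\neq0$, then eventually $p_0(x_\nu,y_\nu)\neq0$. So the pairs stay in a compact set and have a cluster point $(x,y)$. It follows that
\[\varphi(fp)=f(x)\varphi(p)\quad\text{and}\quad\varphi(pf')=f'(y)\varphi(p)\qquad(f\in C_c(X),\ f'\in C_c(Y),\ p\in P).\]
Thus $\varphi$ is a functional on $R_{x,y}$. These identities determine $\rho(\varphi)=x$ and $\sigma(\varphi)=y$, and show that $\rho\colon\Sigma\to X$ and $\sigma\colon\Sigma\to Y$ are continuous.

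For $g\in\G_x$ and $h\in\Hh^y$, define functionals on $R_{\ran(g),y}$ and $R_{x,\dom(h)}$ by
\[(g\varphi)(\xi)=\varphi(g\inv\xi)\qquad\text{and}\qquad(\varphi h)(\xi)=\varphi(\xi h\inv).\]
By \eqref{eq:product}, for $a\in A$ and $b\in B$ we have
\begin{equation}\label{eq:actions}
\varphi(ap)=\sum_{g\in\G^x}a(g)\,(g\inv\varphi)(p)\qquad\text{and}\qquad\varphi(pb)=\sum_{h\in\Hh_y}(\varphi h\inv)(p)\,b(h).
\end{equation}
In particular, if $b$ is a bump at $h_0\inv$, then $(\varphi h)(p)=\varphi(pb)$ for all $h$ near $h_0$ and all $\varphi$ with $\sigma(\varphi)=\ran(h)$. So $\varphi h$ depends continuously on $(\varphi,h)$, and likewise for $g\varphi$. These operations preserve $\Sigma_0$, and therefore also $\Sigma$, because the groupoids are \'etale. We have obtained commuting continuous actions of $\G$, $\Hh$ and $\C^\times$ on $\Sigma$.

\begin{Lemma}\label{l:proper}
For $p,p'\in P$ there is a compact set $L(p,p')\subseteq\Hh$ with the following property: if $\varphi\in\Sigma$, $\varphi(p)\neq0$ and $(\varphi h)(p')\neq0$, then $h\in L(p,p')$.
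\end{Lemma}

\begin{proof}
The conditions are open, so it suffices to consider $\varphi\in\Sigma_0$. Choose $e=\sum p_iq_i\in C_c(X)$ with $ep=p$. Let $L$ be a compact set as in Proposition~\ref{p:uniform} for all the pairs $(p,q_i)$ and $(p',q_i)$.

Let $\varphi$ be attached to the generic pair $(x,y)$, and let $h\in\Hh^y_{y'}$ be as in the statement. Then $p(x,y)\neq0$ and $p'(x,y')\neq0$. As $e(x)=1$, some $q_i(y'',x)$ is non-zero, and it is invertible by Lemma~\ref{l:generic}. So $q_i(y'',x)p(x,y)$ and $q_i(y'',x)p'(x,y')$ are non-zero. Hence the unique arrows $y\to y''$ and $y'\to y''$ belong to $L$, and $h\in L\inv L$.
\end{proof}

\begin{Lemma}\label{l:cocompact}
For each compact set $K\subseteq X$ there is a compact set $\Omega\subseteq\Sigma$ with $K\subseteq\rho(\Omega)$.
\end{Lemma}

\begin{proof}
Choose $\sum_{i=1}^np_iq_i\in C_c(X)$ equal to $1$ on an open set $U\supseteq K$. For $x\in U\cap X_0$ we have, in $R_{x,x}=\C$,
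\[1=\sum_{i=1}^n\sum_yp_i(x,y)\,q_i(y,x).\]
If $(i,y)$ and $(i,y')$ both give non-zero terms, then $q_i(y',x)p_i(x,y)\neq0$ by Lemma~\ref{l:generic}. By Proposition~\ref{p:uniform}, the arrow $y\to y'$ then lies in a fixed compact set. So the number of non-zero terms is at most some $N$ independent of $x$, and one of them has modulus at least $1/N$.

For this pair $(i,y)$, the functional $\varphi(p)=p(x,y)q_i(y,x)$ belongs to $\Sigma_0$ and has $\rho(\varphi)=x$. By Proposition~\ref{p:uniform} there are constants $C(p)$, independent of $x$, such that
\[\max_j|\varphi(p_j)|\geq1/N\qquad\text{and}\qquad|\varphi(p)|\leq C(p)\quad\text{for all }p\in P.\]
By Tychonoff's theorem these inequalities define a compact subset of $P^*\setminus\{0\}$. Let $\Omega$ be its intersection with $\Sigma$. Then $\rho(\Omega)$ is compact and contains $U\cap X_0$. It contains $K$ by Lemma~\ref{l:dense}.
\end{proof}

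We now show that the isomorphisms of Lemma~\ref{l:generic} survive in the limit. Let $\tr\colon\C\Hh^y_y\to\C$ be the coefficient of $1_y$.

\begin{Prop}\label{p:invertible}
Let $\varphi\in\Sigma$, $x=\rho(\varphi)$ and $y=\sigma(\varphi)$. There is a unique invertible $\eta_\varphi\in R_{y,x}$ such that
\begin{equation}\label{eq:eta}
\eta_\varphi\,p(x,\cdot)=\sum_{h\in\Hh^y}(\varphi h)(p)\,h\qquad(p\in P).
\end{equation}
It satisfies $\varphi(\xi)=\tr(\eta_\varphi\xi)$ for $\xi\in R_{x,y}$, and $\eta_{g\varphi h}=h\inv\eta_\varphi g\inv$. If $\varphi_\nu\in\Sigma_0$ and $\varphi_\nu\to\varphi$, then a subnet of the rows $\eta_{\varphi_\nu}\inv$ converges to $\eta_\varphi\inv$.
\end{Prop}

\begin{proof}
Fix $p_0$ with $\varphi(p_0)=1$, and let $\Theta(p)$ denote the right hand side of \eqref{eq:eta}. It is supported in $L(p_0,p)$, so the sum is finite. It depends only on the row $p(x,\cdot)$. By \eqref{eq:actions}, $\Theta\colon P/I_xP\to\C\Hh^y$ is a homomorphism of right $B$-modules.

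Let $\varphi_\nu\in\Sigma_0$ converge to $\varphi$, with generic pairs $(x_\nu,y_\nu)$ and corresponding maps $\Theta_\nu$. We may assume that $|\varphi_\nu(p_0)|\geq1/2$. By Lemma~\ref{l:generic} there is an invertible $\eta_\nu$ with $\varphi_\nu(\xi)=\eta_\nu\xi$ for all $\xi\in R_{x_\nu,y_\nu}$. It satisfies \eqref{eq:eta} for $\varphi_\nu$, and its inverse is
\[\xi_\nu=\varphi_\nu(p_0)\inv p_0(x_\nu,y_\nu).\]
By Lemmas~\ref{l:proper} and~\ref{l:limits}(2), we have $\Theta_\nu(p)\to\Theta(p)$ for every $p\in P$.

Choose $e=\sum_jq_jp_j\in C_c(Y)$ with $p_0e=p_0$. Viewing $\xi_\nu$ as a row, we have $\xi_\nu=\sum_j(\xi_\nu q_j)p_j$. By Proposition~\ref{p:uniform}, the rows $\xi_\nu q_j\in\C\G^{x_\nu}$ are supported in a fixed compact set and have bounded coefficients. After passing to a subnet, the $\xi_\nu$ therefore converge to a row $\xi\in P/I_xP$. Taking limits in $\xi_\nu f=f(y_\nu)\xi_\nu$, for $f\in C_c(Y)$, shows that $\xi\in R_{x,y}$.

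Write $\xi_\nu=\sum_kc_{\nu k}t_k(x_\nu,\cdot)$ as in the definition of convergence, with $t_k\in P$. Then
\[1_{y_\nu}=\Theta_\nu(\xi_\nu)=\sum_kc_{\nu k}\Theta_\nu(t_k)\longrightarrow\Theta(\xi),\]
so $\Theta(\xi)=1_y$. Next, for $p\in P$ write $\Theta_\nu(p)=\sum_ld_{\nu l}b_l(y_\nu,\cdot)$ and $\Theta(p)=\sum_ld_lb_l(y,\cdot)$, with $b_l\in B$ and $d_{\nu l}\to d_l$. Then
\[p(x_\nu,\cdot)=\xi_\nu\Theta_\nu(p)=\sum_ld_{\nu l}\,\xi_\nu b_l\longrightarrow\sum_ld_l\,\xi b_l=\xi\,\Theta(p),\]
so $p(x,\cdot)=\xi\,\Theta(p)$. Thus left multiplication by $\xi$ is inverse to $\Theta$. In other words, it is a bijection $R_{y,y'}\to R_{x,y'}$ for every $y'\in Y$.

Since $PQ=A$, the identity $1_x$ is a sum of products $p(x,y')q(y',x)$. By surjectivity, $1_x=\xi\eta$ for some $\eta\in R_{y,x}$. Then $\xi\eta\xi=\xi$, and injectivity gives $\eta\xi=1_y$. So $\eta_\varphi=\eta$ is invertible and satisfies \eqref{eq:eta}.

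Equation \eqref{eq:eta} determines $\eta_\varphi$, because $PQ=A$. By comparing coefficients, it is equivalent to the formula $\varphi(\xi')=\tr(\eta_\varphi\xi')$ for all $\xi'\in R_{x,y}$. The expression for $\eta_{g\varphi h}$ follows, since $\tr$ is invariant under conjugation by arrows.
\end{proof}

Lemma~\ref{l:cocompact} and its counterpart say that $\rho$ and $\sigma$ are surjective. So each object in $X$ is isomorphic to an object in $Y$, and conversely. This has the following consequence for arbitrary isotropy.

\begin{Cor}\label{c:orbits}
Let $\G$ and $\Hh$ be effective. If $C_c(\G)$ and $C_c(\Hh)$ are Morita equivalent rings, then there is a bijection between the orbits of $\G$ and those of $\Hh$ under which corresponding isotropy groups have isomorphic complex group algebras.
\end{Cor}

\subsection{The main theorem}\label{ss:main}

\begin{Thm}\label{t:main}
Let $\G$ and $\Hh$ be $\sigma$-compact, effective, Hausdorff \'etale groupoids. Suppose that no isotropy group of $\Hh$ has a non-trivial finite normal subgroup. The following are equivalent:
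\begin{enumerate}
\item the rings $C_c(\G)$ and $C_c(\Hh)$ are Morita equivalent;
\item the groupoids $\G$ and $\Hh$ are equivalent.
\end{enumerate}
\end{Thm}

\begin{proof}
The implication from (2) to (1) is standard. If $Z$ is an equivalence, let $R$ be the convolution algebra of the linking groupoid $\G\sqcup Z\sqcup Z^{\mathrm{op}}\sqcup\Hh$; see~\cite{SW}. Then $PQ$ is an ideal of $A$ containing $C_c(\rho(O))$ for every open bisection $O\subseteq Z$. So it contains $C_c(X)$ and equals $A$. Similarly $QP=B$.

Assume (1). By Proposition~\ref{p:linear} we may take the context to be linear. We show that
\[Z=\Sigma/\C^\times\]
is an equivalence. For $p\in P$, the set $Z_p=\{[\varphi]\mid\varphi(p)\neq0\}$ is open and homeomorphic to $\{\varphi\in\Sigma\mid\varphi(p)=1\}$. Any two points lie in a common $Z_p$, so $Z$ is Hausdorff. Moreover $\Sigma\to Z$ is a principal $\C^\times$-bundle. The maps $\rho$ and $\sigma$ and the two groupoid actions descend continuously to $Z$.

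We first identify the fibers. Fix $\varphi_0\in\Sigma$ over $(x,y)$ and put $\eta_0=\eta_{\varphi_0}$. Let
\[\Lambda=\Hh_y^y,\qquad\Gamma=\eta_0\,\G_x^x\,\eta_0\inv,\qquad\mathcal U=\{\eta_\varphi\eta_0\inv\mid\varphi\in\Sigma,\ \rho(\varphi)=x,\ \sigma(\varphi)=y\}.\]
By Proposition~\ref{p:invertible}, $\Gamma$ is a group of units forming a basis of $\C\Lambda$. Also $\mathcal U$ is a set of units that contains $1$, is stable under $\C^\times$, and satisfies $\Lambda\,\mathcal U\,\Gamma=\mathcal U$.

Choose $p\in P$ with $p(x,y)=\eta_0\inv$. By \eqref{eq:eta}, the coefficient of $\lambda\in\Lambda$ in $u=\eta_\varphi\eta_0\inv$ is $(\varphi\lambda)(p)$. If $\lambda,\lambda'\in\supp u$, then Lemma~\ref{l:proper}, applied to $\varphi\lambda$, shows that $\lambda\inv\lambda'$ lies in the finite set $S=L(p,p)\cap\Lambda$. So Theorem~\ref{t:units} applies, and $\mathcal U=\C^\times\Lambda$. Since $\Gamma\subseteq\mathcal U$ is a basis, it contains exactly one multiple of each element of $\Lambda$. Therefore $\G_x^x$ and $\Hh_y^y$ each act freely and transitively on the set of points of $Z$ over $(x,y)$.

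If $\rho(z)=\rho(z')$, then $\sigma(z)$ and $\sigma(z')$ are isomorphic objects, so they lie in one orbit. It follows that $\Hh$ acts freely on $Z$ and that its orbits are the fibers of $\rho$. In the same way, $\G$ acts freely and its orbits are the fibers of $\sigma$.

We turn to the topology. By Lemma~\ref{l:proper},
\begin{equation}\label{eq:proper}
\text{if $z_\nu\to z$ and $z_\nu h_\nu\to z'$ in $Z$, then $(h_\nu)$ has a convergent subnet.}
\end{equation}
Suppose that $\rho$ is not injective on any neighborhood of $z$. Then there are $z_\nu\to z$ and arrows $h_\nu\notin Y$ with $z_\nu h_\nu\to z$. A cluster point $h$ of $(h_\nu)$ fixes $z$, so it is a unit. This is impossible because $Y$ is open in $\Hh$. Thus $\rho$ is locally injective.

To see that $\rho$ is open, let $x_\nu\to\rho(z)$. By Lemma~\ref{l:cocompact}, after passing to a subnet there are $z'_\nu\to z'$ with $\rho(z'_\nu)=x_\nu$. Write $z=z'h$, and choose $h_\nu\to h$ with $\ran(h_\nu)=\sigma(z'_\nu)$. Then $z'_\nu h_\nu$ lifts $x_\nu$ and converges to $z$.

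So $\rho$ is a surjective local homeomorphism, and $Z$ is locally compact. The action of $\Hh$ is proper by \eqref{eq:proper}. The counterparts of Lemmas~\ref{l:proper} and~\ref{l:cocompact} give the same conclusions for $\sigma$ and $\G$.
\end{proof}

\subsection{Equivalence bimodules}

Let $\mathcal L$ be the line bundle on $Z$ whose sections are the functions $s$ on $\Sigma$ with $s(c\varphi)=cs(\varphi)$ for $c\in\C^\times$. It is equivariant for both groupoids. Its continuous sections with compact support in $Z$ form an $A$-$B$-bimodule $C_c(Z,\mathcal L)$, with
\[(as)(\varphi)=\sum_{\ran(g)=\rho(\varphi)}a(g)\,s(g\inv\varphi)\qquad\text{and}\qquad(sb)(\varphi)=\sum_{\dom(h)=\sigma(\varphi)}s(\varphi h\inv)\,b(h).\]

\begin{Thm}\label{t:bimodule}
Let $\G$ and $\Hh$ be as in Theorem~\ref{t:main}. For every linear Morita context \eqref{eq:context}, the formula $\hat p(\varphi)=\varphi(p)$ defines a bimodule isomorphism $P\cong C_c(Z,\mathcal L)$.
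\end{Thm}

\begin{proof}
Let $p\in P$, and let $K$ be a compact set outside which the rows of $p$ vanish. Take $\Omega$ as in Lemma~\ref{l:cocompact}, and cover its image in $Z$ by finitely many sets $Z_{p_i}$. If $\varphi(p)\neq0$, then $[\varphi]=[\varphi']h$ with $\varphi'\in\Omega$, and $h\in\bigcup_iL(p_i,p)$. So $\hat p$ has compact support. The map $p\mapsto\hat p$ is a bimodule homomorphism by \eqref{eq:actions}. It is injective because, by \eqref{eq:eta}, $\hat p$ determines every row of $p$.

For surjectivity it suffices, by a partition of unity, to consider a section $s$ supported in an open set $O\subseteq Z_{p_0}$ on which $\rho$ is injective. For $x\in\rho(O)$, let $\varphi_x$ represent the point of $O$ over $x$, normalized by $\varphi_x(p_0)=1$. Define the row $s_x=s(\varphi_x)\eta_{\varphi_x}\inv$, and put $s_x=0$ for $x\notin\rho(O)$. For $q\in Q$, let $a_q$ be the function on $\G$ whose restriction to each $\G^x$ is $s_xq$.

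We claim that $a_q\in A$. If $x\in X_0\cap\rho(O)$, then $\varphi_x\in\Sigma_0$ and $\eta_{\varphi_x}\inv=p_0(x,\sigma(\varphi_x))$. So, by Proposition~\ref{p:uniform}, the restriction of $a_q$ to the dense set $D=\ran\inv(X_0)$ vanishes outside a compact set. It remains to check continuity at $g\in\ran\inv(\rho(O))$, since $a_q$ vanishes near all other points. If $g_\nu\in D$ and $g_\nu\to g$, then the last assertion of Proposition~\ref{p:invertible}, applied to every subnet, gives $a_q(g_\nu)\to a_q(g)$. A complex valued function that equals its limit along a dense subset at every point of an open set is continuous there. This proves the claim.

Choose $\sum_jq_jp_j\in C_c(Y)$ equal to $1$ on $\sigma(\supp s)$, and put $p=\sum_ja_{q_j}p_j$. Then $p(x,\cdot)=s_x$ for all $x$, and \eqref{eq:eta} shows that $\hat p=s$.
\end{proof}

\subsection{The hypotheses}

Effectiveness of $\G$ cannot be dropped, since the group $\Z/2$ and a two-point space have the same algebra. The next example shows that the condition on the isotropy cannot be dropped either.

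\begin{Example}
Let $\Z/2$ act on a space $X$ with a single fixed point $o$, which is not isolated. Let $C^+$ and $C^-$ be the even and the odd functions in $C_c(X)$, and let $\mathfrak m\subseteq C^+$ be the ideal of functions vanishing at $o$. Suppose that there is an odd continuous function $u$ of modulus one on $X\setminus\{o\}$. Then $C^-=u\mathfrak m$, and conjugation by $\mathrm{diag}(1,u)$ gives the second isomorphism in
\[C_c(\Z/2\ltimes X)\cong\begin{pmatrix}C^+&C^-\\C^-&C^+\end{pmatrix}\cong\begin{pmatrix}C^+&\mathfrak m\\\mathfrak m&C^+\end{pmatrix}.\]
So the ring depends only on the pointed quotient space. This applies to the involution $z\mapsto-z$ of the plane, and to the involution that exchanges two planes glued at their origins. Both quotients are planes, so the rings are isomorphic. The groupoids are effective, but they are not equivalent, because only one of the unit spaces is a manifold.

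For an ample example, let a finite group $F$ act on the one-point compactification of $F\times\mathbb N$. The convolution ring consists of the convergent sequences in $\End(\C F)$ whose limit lies in $\C F$. The groups $\Z/4$ and $(\Z/2)^2$ give isomorphic rings and inequivalent groupoids.
\end{Example}

\begin{Rmk}
Isomorphic rings need not come from isomorphic groupoids, even in the principal case. The equivalence relations defined by the two double covers of the circle both have convolution ring $M_2(C(S^1))$.
\end{Rmk}

\section{Applications to topological dynamics}\label{s:dynamics}

\subsection{Group actions}

If a countable group $\Gamma$ acts on $X$, then $C_c(\Gamma\ltimes X)$ is the skew group ring $C_c(X)\rtimes\Gamma$. The groupoid is effective exactly when the action is topologically free. For such actions, isomorphism of transformation groupoids is continuous orbit equivalence~\cite{Li}, and equivalence of groupoids is its stable form. Theorem~\ref{t:main} gives the following.

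\begin{Cor}\label{c:actions}
Let countable groups $\Gamma$ and $\Lambda$ act topologically freely on $\sigma$-compact, locally compact Hausdorff spaces $X$ and $Y$. Suppose that $\Lambda$ is torsion-free or acts freely. Then the rings $C_c(X)\rtimes\Gamma$ and $C_c(Y)\rtimes\Lambda$ are Morita equivalent if and only if $\Gamma\ltimes X$ and $\Lambda\ltimes Y$ are equivalent.
\end{Cor}

The ring can also remember the acting group. For an infinite countable group $\Gamma$, let $c(\Gamma)$ be the ring of functions on $\Gamma$ that have a limit at infinity.

\begin{Cor}
Let $\Gamma$ and $\Lambda$ be infinite countable groups, and suppose that $\Lambda$ has no non-trivial finite normal subgroup. Then $c(\Gamma)\rtimes\Gamma$ and $c(\Lambda)\rtimes\Lambda$ are Morita equivalent if and only if $\Gamma\cong\Lambda$.
\end{Cor}

\begin{proof}
The action of $\Gamma$ on its one-point compactification is topologically free, and its only non-trivial isotropy group is $\Gamma$. The same holds for $\Lambda$. Now apply Theorem~\ref{t:main}.
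\end{proof}

\subsection{Isomorphisms and completions}

Theorem~\ref{t:main} and the equivalence theorems of~\cite{CS,MRW,SW} show that the ring $C_c(\G)$ controls the other algebras attached to $\G$.

\begin{Cor}
Let $\G$ and $\Hh$ be second countable and as in Theorem~\ref{t:main}. If $C_c(\G)$ and $C_c(\Hh)$ are Morita equivalent rings, then the full C*-algebras of $\G$ and $\Hh$ are strongly Morita equivalent, and so are the reduced ones. If the groupoids are ample, then their Steinberg algebras over any commutative unital ring are Morita equivalent.
\end{Cor}

In the ample case we can also decide when the rings are isomorphic. For compact open sets $U_1,\ldots,U_n\subseteq\Hh^{(0)}$, consider the groupoid
\[\Hh[U_1,\ldots,U_n]=\{(i,h,j)\mid\ran(h)\in U_i,\ \dom(h)\in U_j\},\]
with product $(i,h,j)(j,h',k)=(i,hh',k)$.

\begin{Prop}\label{p:iso}
Let $\G$ and $\Hh$ be as in Theorem~\ref{t:main}, and assume that they are ample with compact unit spaces. Put $B=C_c(\Hh)$. The rings $C_c(\G)$ and $B$ are isomorphic if and only if $\G\cong\Hh[U_1,\ldots,U_n]$ for compact open sets such that $\bigoplus_i\chi_{U_i}B\cong B$ as right modules. In that case $C^*_r(\G)\cong C^*_r(\Hh)$.
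\end{Prop}

\begin{proof}
The convolution ring of $\Hh[U_1,\ldots,U_n]$ is the corner of $M_n(B)$ given by the projection $e=\mathrm{diag}(\chi_{U_i})$. This corner is the endomorphism ring of $\bigoplus_i\chi_{U_i}B$, so the condition is sufficient. Under the condition, $e$ is equivalent to $1$ as an idempotent, and hence as a projection over $C^*_r(\Hh)$. This gives the last assertion.

Conversely, a ring isomorphism gives a linear context in which $P=B$ as a right module. Let $Z$ and $\mathcal L$ be as in Theorem~\ref{t:bimodule}. Choose compact open sets $O_i\subseteq Z$, on each of which $\rho$ and $\sigma$ are injective and $\mathcal L$ is trivial, such that the sets $\rho(O_i)$ partition $X$. Put $U_i=\sigma(O_i)$. Then $Z$ is the disjoint union of the sets $O_i\Hh\cong\ran\inv(U_i)$. Hence $B\cong C_c(Z,\mathcal L)\cong\bigoplus_i\chi_{U_i}B$.

For $x\in X$, let $z_x$ be the point over $x$ in $\bigcup_iO_i$, say $z_x\in O_{i(x)}$. Each $g\in\G_x^{x'}$ determines a unique $h$ with $gz_x=z_{x'}h$. Since $Z$ is an equivalence, $g\mapsto(i(x'),h,i(x))$ is an isomorphism of $\G$ onto $\Hh[U_1,\ldots,U_n]$.
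\end{proof}

\subsection{Graph algebras}

Let $E$ be a finite graph with no sinks and no sources in which every cycle has an exit. Its groupoid $\G_E$ is ample, Hausdorff, second countable and effective, and its isotropy groups are trivial or infinite cyclic. The ring $C_c(\G_E)$ lies between the Leavitt path algebra $L_\C(E)$ and the C*-algebra $C^*(E)$, and it was observed in~\cite{dCGS} that the three are simple at the same time. We now classify the middle ring.

\begin{Thm}\label{t:graphs}
Let $E$ and $F$ be finite graphs with no sinks and no sources in which every cycle has an exit.
\begin{enumerate}
\item The rings $C_c(\G_E)$ and $C_c(\G_F)$ are Morita equivalent if and only if the two-sided edge shifts of $E$ and $F$ are flow equivalent.
\item If $E$ and $F$ are strongly connected, then these rings are isomorphic if and only if $\G_E\cong\G_F$.
\end{enumerate}
\end{Thm}

\begin{proof}
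Ample groupoids with $\sigma$-compact unit spaces are equivalent if and only if they are stably isomorphic~\cite{CRS}. The groupoids of two shifts of finite type are stably isomorphic if and only if the two-sided shifts are flow equivalent~\cite{CEOR}. So (1) follows from Theorem~\ref{t:main}.

For (2), suppose that the rings are isomorphic. By (1) and the theorem of Parry and Sullivan~\cite{PS}, the adjacency matrices satisfy $\det(I-A_E)=\det(I-A_F)$. By Proposition~\ref{p:iso} we have $C^*(E)\cong C^*(F)$. For strongly connected graphs these two conditions imply $\G_E\cong\G_F$, by the theorem of Matsumoto and Matui~\cite[Theorem~3.6]{MM} applied to the edge matrices. The converse is clear.
\end{proof}

\begin{Example}[The Cuntz splice]
Let $E_2$ and $E_{2-}$ be the graphs with adjacency matrices
\[\begin{pmatrix}2\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}2&1&0\\1&1&1\\0&1&1\end{pmatrix}.\]
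Their C*-algebras are isomorphic, by a theorem of R\o rdam~\cite{Rordam}. The values of $\det(I-A_E)$ are $-1$ and $1$. Hence the rings $C_c(\G_{E_2})$ and $C_c(\G_{E_{2-}})$ are not even Morita equivalent.

The same pair is the test case of the algebraic Kirchberg-Phillips question for Leavitt path algebras~\cite{ALPS,CH}; see~\cite{BD} for the classification up to graded Morita equivalence. Our argument does not decide that question, because Lemma~\ref{l:weights} and Proposition~\ref{p:uniform} need all continuous functions and not only the locally constant ones.
\end{Example}

\begin{thebibliography}{99}

\bibitem{ALPS}
G.~Abrams, A.~Louly, E.~Pardo, and C.~Smith.
\newblock Flow invariants in the classification of Leavitt path algebras.
\newblock {\em J. Algebra}, 333:202--231, 2011.

\bibitem{Amitsur}
S.~A. Amitsur.
\newblock Algebras over infinite fields.
\newblock {\em Proc. Amer. Math. Soc.}, 7:35--48, 1956.

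\bibitem{ABHS}
P.~Ara, J.~Bosa, R.~Hazrat, and A.~Sims.
\newblock Reconstruction of graded groupoids from graded Steinberg algebras.
\newblock {\em Forum Math.}, 29:1023--1037, 2017.

\bibitem{AB}
D.~Aretz and C.~Blohmann.
\newblock Functoriality of bornological groupoid convolution.
\newblock arXiv:2508.11005, 2025.

\bibitem{BD}
B.~Bilich and A.~Dor-On.
\newblock Graded classification of Leavitt path algebras in terms of strong shift equivalence.
\newblock arXiv:2609.11834, 2026.

\bibitem{BF}
B.~M. Braga and I.~Farah.
\newblock On the rigidity of uniform Roe algebras over uniformly locally finite coarse spaces.
\newblock {\em Trans. Amer. Math. Soc.}, 374:1007--1040, 2021.

\bibitem{CEOR}
T.~M. Carlsen, S.~Eilers, E.~Ortega, and G.~Restorff.
\newblock Flow equivalence and orbit equivalence for shifts of finite type and isomorphism of their groupoids.
\newblock {\em J. Math. Anal. Appl.}, 469:1088--1110, 2019.

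\bibitem{CRS}
T.~M. Carlsen, E.~Ruiz, and A.~Sims.
\newblock Equivalence and stable isomorphism of groupoids, and diagonal-preserving stable isomorphisms of graph C*-algebras and Leavitt path algebras.
\newblock {\em Proc. Amer. Math. Soc.}, 145:1581--1592, 2017.

\bibitem{CRST}
T.~M. Carlsen, E.~Ruiz, A.~Sims, and M.~Tomforde.
\newblock Reconstruction of groupoids and C*-rigidity of dynamical systems.
\newblock {\em Adv. Math.}, 390:107923, 2021.

\bibitem{CGT}
Y.~Choi, E.~Gardella, and H.~Thiel.
\newblock Rigidity results for $L^p$-operator algebras and applications.
\newblock {\em Adv. Math.}, 452:109747, 2024.

\bibitem{CS}
L.~O. Clark and A.~Sims.
\newblock Equivalent groupoids have Morita equivalent Steinberg algebras.
\newblock {\em J. Pure Appl. Algebra}, 219:2062--2075, 2015.

\bibitem{CH}
G.~Corti\~nas and R.~Hazrat.
\newblock Classification conjectures for Leavitt path algebras.
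\newblock arXiv:2401.04262, 2024.

\bibitem{dCGS}
G.~G. de~Castro, D.~Gon\c{c}alves, and B.~Steinberg.
\newblock Ideals of \'etale groupoid algebras with coefficients in a sheaf with applications to topological dynamics.
\newblock arXiv preprint, 2024.

\bibitem{DEP}
M.~Dokuchaev, R.~Exel, and H.~Pinedo.
\newblock Twisted Steinberg algebras, regular inclusions and induction.
\newblock Preprint.

\bibitem{DFO}
Yu.~A. Drozd, V.~M. Futorny, and S.~A. Ovsienko.
\newblock Harish-Chandra subalgebras and Gelfand-Zetlin modules.
\newblock In {\em Finite-dimensional algebras and related topics}, pages 79--93. Kluwer, Dordrecht, 1994.

\bibitem{GS}
J.~L. Garc\'ia and J.~J. Sim\'on.
\newblock Morita equivalence for idempotent rings.
\newblock {\em J. Pure Appl. Algebra}, 76:39--56, 1991.

\bibitem{GPT}
E.~Gardella, M.~Palmstr{\o}m, and H.~Thiel.
\newblock Rigidity of pseudofunction algebras of ample groupoids.
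\newblock arXiv:2506.09563, 2025.

\bibitem{GK}
I.~Gelfand and A.~Kolmogorov.
\newblock On rings of continuous functions on topological spaces.
\newblock {\em Dokl. Akad. Nauk SSSR}, 22:11--15, 1939.

\bibitem{IPV}
A.~Ioana, S.~Popa, and S.~Vaes.
\newblock A class of superrigid group von Neumann algebras.
\newblock {\em Ann. of Math. (2)}, 178:231--286, 2013.

\bibitem{Li}
X.~Li.
\newblock Continuous orbit equivalence rigidity.
\newblock {\em Ergodic Theory Dynam. Systems}, 38:1543--1563, 2018.

\bibitem{MM}
K.~Matsumoto and H.~Matui.
\newblock Continuous orbit equivalence of topological Markov shifts and Cuntz-Krieger algebras.
\newblock {\em Kyoto J. Math.}, 54:863--877, 2014.

\bibitem{Mrcun}
J.~Mr\v{c}un.
\newblock On duality between \'etale groupoids and Hopf algebroids.
\newblock {\em J. Pure Appl. Algebra}, 210:267--282, 2007.

\bibitem{MRW}
P.~S. Muhly, J.~N. Renault, and D.~P. Williams.
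\newblock Equivalence and isomorphism for groupoid C*-algebras.
\newblock {\em J. Operator Theory}, 17:3--22, 1987.

\bibitem{PS}
W.~Parry and D.~Sullivan.
\newblock A topological invariant of flows on $1$-dimensional spaces.
\newblock {\em Topology}, 14:297--299, 1975.

\bibitem{Passman}
D.~S. Passman.
\newblock {\em The algebraic structure of group rings}.
\newblock Wiley-Interscience, New York, 1977.

\bibitem{Renault}
J.~Renault.
\newblock Cartan subalgebras in C*-algebras.
\newblock {\em Irish Math. Soc. Bull.}, 61:29--63, 2008.

\bibitem{Rordam}
M.~R{\o}rdam.
\newblock Classification of Cuntz-Krieger algebras.
\newblock {\em K-Theory}, 9:31--58, 1995.

\bibitem{SW}
A.~Sims and D.~P. Williams.
\newblock Renault's equivalence theorem for reduced groupoid C*-algebras.
\newblock {\em J. Operator Theory}, 68:223--239, 2012.

\bibitem{SpW}
J.~\v{S}pakula and R.~Willett.
\newblock On rigidity of Roe algebras.
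\newblock {\em Adv. Math.}, 249:289--310, 2013.

\bibitem{SteDiag}
B.~Steinberg.
\newblock Diagonal-preserving isomorphisms of \'etale groupoid algebras.
\newblock {\em J. Algebra}, 518:412--439, 2019.

\bibitem{SteProj}
B.~Steinberg.
\newblock A note on projections in \'etale groupoid algebras and diagonal-preserving homomorphisms.
\newblock {\em Bull. Aust. Math. Soc.}, 2024.

\end{thebibliography}

\end{document}
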